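\documentclass[11pt]{amsart}

\usepackage[top=1.5in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\K}{K\"ahler}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Products of lcK manifolds: an elementary proof]{An elementary proof of the product theorem for locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textbf{Keywords:} Locally conformally \K, product manifold, Hahn--Banach theorem. \\
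\hspace*{\parindent}\textbf{2020 Mathematics Subject Classification:} 53C55, 32J27}


\begin{abstract}
We give a short proof of Stanciu's theorem that every locally conformally \K\ (lcK) metric on a product of two compact complex manifolds of positive dimension is globally conformally \K. The proof rests on Stokes' theorem and the Hahn--Banach theorem, and uses no earlier result of lcK geometry.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A Hermitian form $\omega$ on a complex manifold is locally conformally \K\ (lcK) when $d\omega=\theta\wedge\omega$ for a closed real $1$-form $\theta$, its Lee form. It is globally conformal to a \K\ form if $\theta$ is exact, and it is called strict otherwise. The subject goes back to Vaisman \cite{vai76,vai80}, and the monograph \cite{ovbook} gives a detailed account of it.

Unlike the \K\ condition, the strict lcK condition is not inherited by product metrics. It was conjectured for a long time that no other metric on a compact product can satisfy it either, and Stanciu recently confirmed this.

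\begin{theorem*}[\cite{st26}]
A product of two positive-dimensional compact complex manifolds carries no strict lcK metric.
\end{theorem*}

The purpose of this note is to give an elementary and self-contained proof, which is that of Theorem~\ref{thm:main} below.

\smallskip

Several cases were known before \cite{st26}. Tsukada \cite{ts99} treated products of two Vaisman manifolds, and Ornea, Parton and Vuletescu \cite{opv14} treated products with a \K\ factor of dimension at least $2$. Istrati \cite{is19} showed that if one factor is a curve, then the other has to be lcK with potential. Ornea, Verbitsky and Vuletescu \cite{ovv24} excluded factors that are curves, are lcK with potential, are of Inoue type, or contain a rational curve.

The proof in \cite{st26} is a reduction to the case of a factor with potential. The reduction uses the finite-dimensionality of twisted Bott--Chern cohomology, and the theorem that an lcK form with vanishing Bott--Chern class gives rise to a metric with positive potential. The remaining case, \cite[Theorem 3.3]{ovv24}, depends in turn on the existence of elliptic curves in lcK manifolds with potential (obtained from embeddings into Hopf manifolds), on Istrati's criterion for the existence of Vaisman metrics, and on the canonical foliation of a Vaisman manifold. None of these results is needed here. We use no elliptic theory or cohomology, and curves need no separate treatment.

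The idea is as follows. An lcK metric on $X\times Y$ gives a \K\ form on the universal cover $\tilde X\times\tilde Y$, and hence a family of \K\ forms $\omega(x)$ on $\tilde Y$ indexed by $x\in\tilde X$. Certain combinations of $\omega(x)$ and its derivatives in $x$ lie in an open convex cone, which avoids the origin by Stokes' theorem on $Y$. Let $T$ be a linear functional that is positive on this cone. Then the positive function $F(x)=T(\omega(x))$ is either constant or has strictly plurisubharmonic logarithm. Stokes' theorem on $X$ rules out the second possibility, and the first means that the Lee form is exact along $X$.

Parts of this scheme come from earlier work. Applying a separating functional to the family of restrictions is an idea of \cite{st26}, where the separation takes place in Bott--Chern cohomology, and the last identity in \eqref{eq:closed} is a form of the key identity of that paper. The functional $T$ takes the place of the fibre integration used in \cite{opv14}, \cite{is19} and \cite[Section 4]{ovv24}. Producing such functionals from cones of forms by the Hahn--Banach theorem is the method of Sullivan \cite{su76} and Harvey--Lawson \cite{hl83}, adapted to lcK metrics by Otiman \cite{ot14}. The new ingredient is the choice of the cone (Definition~\ref{def:triple} and Lemma~\ref{lem:main}). It retains the positivity of the whole metric, mixed terms included, and this is what gives control of $\log F$.

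\medskip

Section~\ref{sec:prelim} fixes the notation and states the two classical facts that we need. The theorem is proved in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

\textbf{Conventions.} Manifolds are connected and have no boundary, and functions and forms are smooth. A real $(1,1)$-form $\omega$ is \emph{positive}, written $\omega>0$, if $\omega(v,Jv)>0$ for every tangent vector $v\neq0$. We write $\tilde M$ for the universal cover of $M$ and $\pi_1(M)$ for its deck group. Forms on $M$ are identified with invariant forms on $\tilde M$.

\bigskip

\textbf{Automorphic forms.} Let $M$ be a complex manifold and $\chi:\pi_1(M)\to\R_{>0}$ a character. A function or form $a$ on $\tilde M$ is \emph{$\chi$-automorphic} if $g^*a=\chi(g)a$ for all $g\in\pi_1(M)$. This property is preserved by $\del$, $\delb$ and complex conjugation. Dividing a $\chi$-automorphic form by a positive $\chi$-automorphic function gives a form on $M$.

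Suppose that $M$ is compact. Choose a compact set $K\subset\tilde M$ that projects onto $M$, and any Hermitian metric on $\tilde M$. A $\chi$-automorphic form is determined by its values at the points of $K$, so
\begin{equation}
\label{eq:norm}
\|a\|=\sup_K|a|
\end{equation}
is a norm on such forms. The positivity of a real $\chi$-automorphic function or $(1,1)$-form can also be tested on $K$, so it is an open condition for this norm.

\bigskip

\textbf{Locally conformally \K\ manifolds.} Let $\omega$ be an lcK form with Lee form $\theta$ on a complex manifold $M$ of dimension at least $2$. On $\tilde M$ we can write $\theta=d\rho$, and then $\Omega=e^{-\rho}\omega$ is a \K\ form. For $g\in\pi_1(M)$ the function $\rho-g^*\rho$ is constant, so $\Omega$ is automorphic for the character $\chi(g)=e^{\rho-g^*\rho}$. This character is trivial exactly when $\rho$ descends to $M$. Hence \emph{$\omega$ is strict if and only if $\chi$ is nontrivial}.

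\bigskip

\textbf{Two classical facts.} The first is that an exact form cannot tame the complex structure of a compact manifold.

\begin{lemma}
\label{lem:stokes}
On a compact complex manifold $M$ of dimension $n\ge1$, there is no real $1$-form $\gamma$ with $(d\gamma)^{1,1}>0$.
\end{lemma}

\begin{proof}
For such a form, $d\gamma(v,Jv)=(d\gamma)^{1,1}(v,Jv)>0$ whenever $v\ne0$. So $d\gamma$ is nondegenerate, and $(d\gamma)^n=d\big(\gamma\wedge(d\gamma)^{n-1}\big)$ is an exact volume form. This contradicts Stokes' theorem.
\end{proof}

The second is the geometric form of the Hahn--Banach theorem.

\begin{theorem}[{\cite[Theorem 3.4(a)]{ru91}}]
\label{thm:hb}
Let $\mathcal C$ be a nonempty open convex subset of a real normed space $V$, with $0\notin\mathcal C$. Then some continuous linear functional $T:V\to\R$ is strictly positive on $\mathcal C$.
\end{theorem}

\section{The main result}
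\label{sec:main}

We begin with an obstruction that involves only one factor. Let $Y$ be a compact complex manifold of positive dimension, and fix a character $\chi_Y:\pi_1(Y)\to\R_{>0}$.

\begin{definition}
\label{def:triple}
Let $f$ be a real function, $\zeta$ a $(1,0)$-form and $\omega$ a real $(1,1)$-form on $\tilde Y$, all three $\chi_Y$-automorphic. We call $(f,\zeta,\omega)$ a \emph{positive triple} if the form
\begin{equation}
\label{eq:block}
if\,dz\wedge d\bar z+i\,\zeta\wedge d\bar z+i\,dz\wedge\bar\zeta+\omega
\end{equation}
is positive on $\C\times\tilde Y$, where $z$ is the coordinate on $\C$. We set
\[
P(f,\zeta,\omega)=i\del\delb f+i\del\bar\zeta-i\delb\zeta+\omega .
\]
\end{definition}

Positive triples form a convex set, and $P$ is an $\R$-linear map into the real $\chi_Y$-automorphic $(1,1)$-forms. Completing the square in \eqref{eq:block} shows that a triple is positive if and only if
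\begin{equation}
\label{eq:schur}
f>0\qquad\text{and}\qquad \omega-\frac{i}{f}\,\zeta\wedge\bar\zeta>0 .
\end{equation}

\begin{lemma}
\label{lem:main}
If $(f,\zeta,\omega)$ is a positive triple, then $P(f,\zeta,\omega)$ is not identically zero.
\end{lemma}

\begin{proof}
The $(1,0)$-form $\xi=(\zeta+\frac12\del f)/f$ descends to $Y$, so $\gamma=i(\xi-\bar\xi)$ is a real $1$-form on $Y$. Applying $\delb$ to $f\xi$ gives
\[
if\,\delb\xi=i\delb\zeta-\tfrac i2\del\delb f+i\,\xi\wedge\delb f .
\]
Adding this equation to its conjugate, we obtain
\begin{align*}
f\,(d\gamma)^{1,1}
&=i\delb\zeta-i\del\bar\zeta-i\del\delb f+\frac if\left(\zeta\wedge\delb f+\del f\wedge\bar\zeta+\del f\wedge\delb f\right)\\
&=\Big(\omega-\frac if\,\zeta\wedge\bar\zeta\Big)+\frac if\,(\zeta+\del f)\wedge\overline{(\zeta+\del f)}-P(f,\zeta,\omega).
\end{align*}
In the last line, the first term is positive by \eqref{eq:schur} and the second is semipositive. If $P(f,\zeta,\omega)$ were zero, then $(d\gamma)^{1,1}$ would be positive, contrary to Lemma~\ref{lem:stokes}.
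\end{proof}

\medskip

We now turn to products.

\begin{theorem}
\label{thm:main}
If $X$ and $Y$ are positive-dimensional compact complex manifolds, then every lcK metric on $X\times Y$ has exact Lee form.
\end{theorem}

\begin{proof}
Suppose that there is a strict lcK metric. It gives a \K\ form $\Omega$ on $\tilde X\times\tilde Y$ that is automorphic for a nontrivial character of $\pi_1(X)\times\pi_1(Y)$. Let $\chi_X$ and $\chi_Y$ be the restrictions of this character to the two factors. By symmetry we may assume that $\chi_X$ is nontrivial.

\smallskip

\textbf{Step 1: The family of restrictions.} For $x\in\tilde X$, let $\omega(x)$ be the restriction of $\Omega$ to $\{x\}\times\tilde Y\simeq\tilde Y$. It is positive and $\chi_Y$-automorphic, and $\omega(gx)=\chi_X(g)\,\omega(x)$ for $g\in\pi_1(X)$.

Let $\Delta\subset\tilde X$ be an embedded holomorphic disc with coordinate $z$. The restriction of $\Omega$ to $\Delta\times\tilde Y$ has the form \eqref{eq:block}, where $(f,\zeta,\omega)$ is now a positive triple depending on the point of $\Delta$, with third entry $\omega(x)$. Write subscripts for derivatives in $z$ and $\bar z$, and let $\del,\delb$ act along $\tilde Y$. If $\phi$ is a local \K\ potential on $\Delta\times\tilde Y$, then $f=\phi_{z\bar z}$, $\zeta=\del\phi_{\bar z}$ and $\omega=i\del\delb\phi$. Therefore
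\begin{equation}
\label{eq:closed}
\omega_z=i\del\bar\zeta,\qquad \omega_{\bar z}=-i\delb\zeta,\qquad \omega_{z\bar z}=i\del\delb f .
\end{equation}
For every $c\in\C\setminus\{0\}$, the triple $(f,c\zeta,|c|^2\omega)$ is positive by \eqref{eq:schur}, and \eqref{eq:closed} gives
\begin{equation}
\label{eq:P}
P(f,c\zeta,|c|^2\omega)=\omega_{z\bar z}+\bar c\,\omega_z+c\,\omega_{\bar z}+|c|^2\omega .
\end{equation}

\smallskip

\textbf{Step 2: Separation.} Let $V$ be the space of real $\chi_Y$-automorphic $(1,1)$-forms on $\tilde Y$, with the norm \eqref{eq:norm}. Let $\mathcal C\subset V$ be the image under $P$ of the set of all positive triples. It is convex, nonempty by Step 1, and does not contain $0$ by Lemma~\ref{lem:main}. It is also open, because $P(f,\zeta,\omega)+\eta=P(f,\zeta,\omega+\eta)$ and \eqref{eq:schur} persists for small $\eta\in V$. By Theorem~\ref{thm:hb}, there is a continuous linear functional $T$ on $V$ with $T>0$ on $\mathcal C$. We extend it $\C$-linearly.

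Let $h$ be any positive function and $\eta$ any positive $(1,1)$-form on $\tilde Y$, both $\chi_Y$-automorphic; by Step 1, both exist. For all small $\varepsilon>0$, the forms
\[
\eta=P(\varepsilon h,\,0,\,\eta-\varepsilon\, i\del\delb h)\qquad\text{and}\qquad i\del\delb h+\varepsilon\eta=P(h,\,0,\,\varepsilon\eta)
\]
belong to $\mathcal C$. Hence
\begin{equation}
\label{eq:signs}
T(\eta)>0\qquad\text{and}\qquad T(i\del\delb h)\ge0 .
\end{equation}

\smallskip

\textbf{Step 3: An exact \K\ form on $X$.} Define $F(x)=T(\omega(x))$ for $x\in\tilde X$. Since $\Omega$ is smooth and the norm is a supremum over a compact set, the map $x\mapsto\omega(x)\in V$ is smooth. So $F$ is smooth and can be differentiated under $T$. It is positive by \eqref{eq:signs}, and it is $\chi_X$-automorphic, hence not constant. We claim that, at every point of every disc $\Delta$,
\begin{equation}
\label{eq:log}
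F\,F_{z\bar z}>|F_z|^2 .
\end{equation}

Applying $T$ to \eqref{eq:P} gives
\[
F_{z\bar z}+\bar c\,F_z+c\,F_{\bar z}+|c|^2F>0\qquad\text{for all } c\ne0 .
\]
At a point where $F_z\ne0$, the choice $c=-F_z/F$ proves \eqref{eq:log}.

Since $F$ is not constant, some disc contains such a point. Let $f_0$ be the first entry of the triple there. At that point $T(i\del\delb f_0)=F_{z\bar z}>0$, by \eqref{eq:closed} and \eqref{eq:log}. Now take any point of any disc, with triple $(f,\zeta,\omega)$. For small $\varepsilon>0$ the function $f-\varepsilon f_0$ is positive, so \eqref{eq:closed} and \eqref{eq:signs} give
\[
F_{z\bar z}=T(i\del\delb f)\ge\varepsilon\,T(i\del\delb f_0)>0 .
\]
This proves \eqref{eq:log} at the points where $F_z=0$ as well.

Every tangent vector of $\tilde X$ is tangent to a disc, so \eqref{eq:log} says that $\log F$ is strictly plurisubharmonic. With $\del,\delb$ now acting on $\tilde X$, the real $1$-form $\gamma=\frac{i}{2F}(\delb F-\del F)$ descends to $X$ and satisfies
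\[
d\gamma=i\del\delb\log F>0 .
\]
As $X$ is compact, this contradicts Lemma~\ref{lem:stokes}.
\end{proof}

\medskip

We close with a comment on the role of compactness.

\begin{remark}
Once $\chi_X$ is assumed to be nontrivial, the compactness of $X$ is used only in the last sentence of the proof. The argument therefore also shows the following. Let $X$ and $Y$ have positive dimension, with only $Y$ assumed compact. If $X\times Y$ has an lcK metric whose Lee form is not exact on the slices $X\times\{y\}$, then $X$ carries an exact \K\ form.

Theorem~\ref{thm:main} itself needs both factors to be compact. The \K\ form $i\del\delb\big(e^{|z|^2}|w|^2\big)$ on $\C\times\C^*$ is multiplied by $4$ under $w\mapsto2w$, so it defines a strict lcK structure on the product of $\C$ with the elliptic curve $\C^*/\langle2\rangle$.
\end{remark}

\end{document}
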